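\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Extreme Ribbons and Rigid Diagrams]
{Extreme Ribbon Schur Functions and Rigid Skew Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a ribbon Schur function is a positive combination of
ribbon Schur functions, then every composition involved is obtained
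from the given one by reversing some of the terms in a factorization.
This strengthens the classification of equal ribbon Schur functions by
Billera, Thomas and van Willigenburg, and proves their conjecture on the
facets of the cone of $F$-positive symmetric functions. For compositions
of $n$ the proof needs only coarsenings with at most $\Omega(n)+2$
components, where $\Omega(n)$ is the number of prime factors of $n$.
This bound is attained for infinitely many $n$.

We also give two conditions under which a connected skew diagram, of any
thickness, is determined up to rotation by its skew Schur function. One
of them holds for almost all connected diagrams with $n$ diagonals.
\end{abstract}

\maketitle

\section{Introduction}

The expansion $s_{\lambda/\mu}=\sum_\nu c^\lambda_{\mu\nu}s_\nu$ turns
each equality of skew Schur functions into a family of identities among
Littlewood-Richardson coefficients. The simplest equality is
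$s_D=s_{D^*}$, where $D^*$ is the skew diagram $D$ rotated through $180$
degrees \cite[Exercise 7.56]{EC2}. For ribbons, Billera, Thomas and van
Willigenburg \cite{BTW} found all the others: two ribbon Schur functions
agree exactly when their compositions have factorizations that differ by
reversing some terms. They conjectured more, namely that each class of
equal ribbon Schur functions gives its own facet of the cone of
symmetric functions that are nonnegative in the fundamental
quasisymmetric basis \cite[Conjecture 6.1]{BTW}.

Later work has concentrated on other shapes. Reiner, Shaw and van
Willigenburg \cite{RSW} constructed many equalities, and McNamara and van
Willigenburg \cite[Conjecture 5.7]{MW} proposed a classification for all
skew diagrams. Following work of Yeats \cite{Ye}, Olson-Harris
\cite[Theorem 5.3.9]{OH} proved that their condition is sufficient. Less
is known about necessity. Gutschwager \cite{Gu} treated the
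multiplicity-free case, and Jin and Li \cite{JL} proved necessity for
connected diagrams with exactly one maximal $2\times m$ or $m\times2$
block of boxes.

We go beyond the theorem of \cite{BTW} in two directions. First, its
conclusion survives when one of the two ribbon Schur functions is
replaced by an arbitrary positive combination of them, and this settles
the conjecture on facets. Moreover $\Omega(n)+2\le\log_2n+2$ components
suffice to detect everything, where $\Omega(n)$ counts the prime factors
of $n$ with multiplicity. Second, we show that almost every connected
skew diagram $D$, counting by the number of diagonals, shares its skew
Schur function with no connected diagram other than $D^*$. So the
necessity asserted in \cite{MW} holds for almost all diagrams. We do not
prove it for all diagrams, and our criteria, which concern only classes
of the form $\{D,D^*\}$, do not contain the theorem of \cite{JL}.

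Several ideas for ribbons are taken from \cite[Sections 4 and 5]{BTW}:
the division of positions into types, the Euclidean algorithm behind
Lemma \ref{euclid}, and the use of an increasing sequence of subgroups
tested by partitions with one part from each. The new ingredients are the
convexity argument of Proposition \ref{three}, the signed sums
\eqref{W}, and a choice of test partitions that never requires enlarging
the composition. Our treatment of general diagrams is in the spirit of
the Lie-Wirtinger theory of translation hypersurfaces (see \cite{Li}) and
of Loewy's work on principal minors \cite{Lo}, but uses no result from
either.

The plan of the paper is as follows. Section \ref{mixtures} introduces
mixtures of compositions and extracts the information carried by
coarsenings with three components. Section \ref{main-sec} contains the
main result, Theorem \ref{main}, whose proof rests on two lemmas
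established in Section \ref{technical}. General diagrams are the subject
of Section \ref{general}. In Section \ref{cone} we deduce the conjecture
on facets. We first fix notation, which mostly follows \cite{BTW,EC2}.

\subsection{Compositions and ribbons.}
A composition $\beta\vDash n$ with $l(\beta)$ components is determined by
its set $S(\beta)\subseteq[n-1]$ of proper partial sums. Its reversal is
$\beta^*$, and its \emph{coarsenings} are the $\alpha\vDash n$ with
$S(\alpha)\subseteq S(\beta)$. For $\lambda\vdash n$, let
$\mult_\beta(\lambda)$ be the number of coarsenings of $\beta$ that are
rearrangements of $\lambda$. Clearly $\mult_{\beta^*}=\mult_\beta$. The
ribbon whose row lengths are the components of $\beta$ has skew Schur
function
\begin{equation}\label{ribbon}
r_\beta=\sum_{\lambda\vdash n}(-1)^{l(\beta)-l(\lambda)}
\mult_\beta(\lambda)\,h_\lambda
\end{equation}
by \cite[Proposition 2.1]{BTW}. For $\delta\vDash n/m$ and
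$\gamma\vDash m$, the composition $\delta\circ\gamma\vDash n$ is given by
\[
S(\delta\circ\gamma)=mS(\delta)\cup
\{x\in[n-1]\mid x\bmod m\in S(\gamma)\}.
\]
The operation $\circ$ is associative, and
$(\delta\circ\gamma)^*=\delta^*\circ\gamma^*$.

\begin{definition}
We call $\beta$ a \emph{partial reversal} of $\alpha$ if
$\alpha=\alpha_1\circ\dots\circ\alpha_k$ and
$\beta=\beta_1\circ\dots\circ\beta_k$ with
$\beta_i\in\{\alpha_i,\alpha_i^*\}$ for all $i$.
\end{definition}

In this language \cite[Theorem 4.1]{BTW} says that $r_\alpha=r_\beta$ if
and only if $\beta$ is a partial reversal of $\alpha$. We use only the
``if'' half. The other half is a special case of Corollary
\ref{extreme}.

\subsection{Diagonals and arches.}
Let $D$ be a connected skew diagram with $n$ diagonals, numbered
$0,\dots,n-1$ from the southwest, and let $\eta(i)$ be the number of
boxes on diagonal $i$. For each row, occupying diagonals $a,\dots,b-1$
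say, put $a$ into a set $A$ and $b$ into a set $B$. Then
$0\in A\setminus B$, $n\in B\setminus A$ and
$\eta(i)=|A\cap[0,i]|-|B\cap[0,i]|$. The pair $(A,B)$ determines $D$, and
the pair for $D^*$ is $(n-B,n-A)$. The Jacobi-Trudi identity
\cite[Theorem 7.16.1]{EC2} reads
\[
s_D=\det(h_{b-a})_{a\in A,\,b\in B}.
\]

An \emph{arch} of $D$ is a maximal run of consecutive diagonals that have
more than $t$ boxes each, for some $t\ge1$. It is \emph{outer} if $t=1$.
Its \emph{length} is the number of diagonals in it, and its left and right
\emph{margins} are the numbers of diagonals before and after it. Ribbons
are the diagrams with no arches.

\section{Mixtures of Compositions}\label{mixtures}

It is convenient to think of a convex combination as a random
composition.

\begin{definition}
A \emph{$k$-mixture} for $\alpha\vDash n$ is a probability distribution
on compositions $\beta\vDash n$ such that
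$\E\,\mult_\beta(\lambda)=\mult_\alpha(\lambda)$ for every
$\lambda\vdash n$ with at most $k$ parts. Its \emph{members} are the
$\beta$ of positive probability.
\end{definition}

Identify $[n-1]$ with the nonzero elements of $\Z_n=\Z/n\Z$. Put
$\eps_\beta(x)=1$ if $x\in S(\beta)$ and $\eps_\beta(x)=-1$ otherwise,
and let
\[
f_\beta(x)=\tfrac12\bigl(\eps_\beta(x)+\eps_\beta(-x)\bigr),\qquad
t_\beta(x)=\tfrac12\bigl(\eps_\beta(x)-\eps_\beta(-x)\bigr).
\]
At each $x$, one of these is $0$ and the other is $\pm1$. The $x$ with
$t_\beta(x)\ne0$ are those of type 1 in \cite{BTW}. When $\beta=\alpha$
we write simply $\eps$, $f$ and $t$.

\subsection{Linear relations.}

\begin{lemma}\label{linear}
Let $a_1,\dots,a_k$ be positive integers with sum $n$, and let
$c_1,\dots,c_k$ be real numbers. Then
\[
\sum_{\sigma\in S_k}\prod_{i=1}^{k-1}
\bigl(\eps_\beta(a_{\sigma(1)}+\dots+a_{\sigma(i)})-c_{\sigma(i)}\bigr)
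=\sum_\lambda w_\lambda\mult_\beta(\lambda),
\]
where $\lambda$ runs over the partitions obtained by adding the $a_i$ in
groups, the $w_\lambda$ do not depend on $\beta$, and $w_\lambda\neq0$
when $\lambda$ is the rearrangement of $a_1,\dots,a_k$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of $S(\beta)$. Write the $i$-th
factor as $2\chi(\,\cdot\,)+c'_{\sigma(i)}$, where $c'_j=-1-c_j$, and
expand. Cutting $\sigma$ at the places where $2\chi$ is chosen gives a
sequence of linearly ordered blocks $B_1,\dots,B_m$ partitioning $[k]$.
Summing over the orders within the blocks gives
\[
2^{m-1}\prod_{j=1}^m\Bigl((|B_j|-1)!\sum_{b\in B_j}
\prod_{i\in B_j\setminus\{b\}}c'_i\Bigr)
\]
if the block sums, in this order, form a coarsening of $\beta$, and $0$
otherwise. The displayed number does not depend on the order of the
blocks, and is nonzero when $m=k$. Now sum over the $m!$ orders.
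\end{proof}

We apply this in two ways. For $k\ge2$, the choice $c_i=\eps(a_i)$ gives
\begin{equation}\label{W}
W_\beta(a_1,\dots,a_k)=\sum_{\sigma\in S_k}\prod_{i=1}^{k-1}
\bigl(\eps_\beta(a_{\sigma(1)}+\dots+a_{\sigma(i)})
-\eps(a_{\sigma(i)})\bigr).
\end{equation}
When $\beta=\alpha$ the first factor of every term vanishes. Hence
$\E\,W_\beta(a_1,\dots,a_k)=0$ for every $k$-mixture for $\alpha$.

Next take all $c_i=0$. For nonzero $a,b,c\in\Z_n$ with sum $0$, let
\[
q_\beta(a,b,c)=\sum\bigl(f_\beta(x)f_\beta(y)-t_\beta(x)t_\beta(y)\bigr),
\]
summed over $(x,y)=(a,b),(a,c),(b,c)$. Negating $a,b,c$ does not change
$q_\beta$, so we may assume their sum as integers is $n$. The sum in
Lemma \ref{linear} is then $2q_\beta(a,b,c)$, while for the list $a,n-a$
it is $2f_\beta(a)$. Thus any $3$-mixture satisfies
\begin{equation}\label{means}
\E f_\beta(a)=f(a),\qquad \E\,q_\beta(a,b,c)=q_\alpha(a,b,c).
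\end{equation}
Observe that $q_\beta=-3$ if the three values of $t_\beta$ are equal and
nonzero, that $q_\beta=3$ if the three values of $f_\beta$ are equal and
nonzero, and that $q_\beta=\pm1$ in all other cases.

\subsection{Coarsenings with three components.}

\begin{proposition}\label{three}
Every member $\beta$ of a $3$-mixture for $\alpha$ satisfies $f_\beta=f$
and $q_\beta=q_\alpha$.
\end{proposition}

\begin{proof}
If $f(a)=\pm1$, then \eqref{means} forces $f_\beta(a)=f(a)$. Since $f$
and $f_\beta$ are even and $t$ is odd, it remains to show $f_\beta(a)=0$
when $t(a)=1$. As $t(-a)=-1$, there is a least $j\ge2$ with $t(ja)\ne1$,
and none of $a,2a,\dots,ja$ is $0$. Put $b=(j-1)a$ and $c=-ja$.

If $t(ja)=-1$, then $q_\alpha(a,b,c)=-3$. This is the least possible
value, so $q_\beta(a,b,c)=-3$ and $f_\beta(a)=0$.

Suppose $t(ja)=0$. Then $f_\beta(c)=f(c)$ and $t_\beta(c)=0$ for every
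member, and $f_\beta(a)$, $f_\beta(b)$ have mean $0$. So \eqref{means}
gives
\[
\E\bigl(f_\beta(a)f_\beta(b)-t_\beta(a)t_\beta(b)\bigr)=-1 .
\]
The quantity in parentheses is at least $-1$, so it always equals $-1$,
and therefore $f_\beta(b)=-f_\beta(a)$ for every member. If $j=2$ we are
done. If $j\ge3$, consider the triple $(a,(j-2)a,-b)$, at which
$q_\alpha=1$. No member has $q_\beta=3$ there, because
$f_\beta(-b)=-f_\beta(a)$. So every member has $q_\beta=1$. But
$f_\beta(a)\ne0$ would give $q_\beta=-1$.

Thus $f_\beta=f$, and $t_\beta$ has the same support as $t$. It follows
that
$t_\beta(a)t_\beta(b)+t_\beta(a)t_\beta(c)+t_\beta(b)t_\beta(c)$ lies in
$\{0\}$, $\{-1,1\}$ or $\{-1,3\}$, according as this support contains at
most one, two or three of the entries $a,b,c$. By \eqref{means} its mean
is its value for $\alpha$, which lies in the same set. So it is constant.
\end{proof}

\begin{corollary}\label{shift}
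Given a $3$-mixture for $\alpha$, let $V$ be the set of $x$ such that
$\eps_\beta(x)\ne\eps(x)$ for some member $\beta$. Then $V=-V$, the
function $t$ is nonzero on $V$, and
\[
t(z+y)=t(z)\qquad\text{whenever } y\in V\text{ and }
z,\ z+y\notin V\cup\{0\}.
\]
\end{corollary}

\begin{proof}
A member differs from $\alpha$ exactly where $t_\beta=-t\neq0$. Choose
one that differs at $y$. Then $q_\beta=q_\alpha$ at $(y,z,-y-z)$ reduces
to $t(y)\bigl(t(z)-t(z+y)\bigr)=0$.
\end{proof}

\section{Mixtures and Factorization}\label{main-sec}

We can now state our main result.

\begin{theorem}\label{main}
Let $\alpha\vDash n$ and $k\ge\Omega(n)+2$. Then every member of a
$k$-mixture for $\alpha$ is a partial reversal of $\alpha$. When $n=5^g$
with $g\ge2$, this fails for $k=\Omega(n)+1$, even for mixtures with a
single member.
\end{theorem}

Before turning to the proof we record what this says about symmetric
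functions.

\begin{corollary}\label{extreme}
If $r_\alpha=\sum_\beta a_\beta r_\beta$ with all $a_\beta>0$, then every
$\beta$ in the sum is a partial reversal of $\alpha$.
\end{corollary}

\begin{proof}
Take a $\beta$ of greatest length in the sum, and let $\lambda$ be its
rearrangement into a partition. By \eqref{ribbon}, $h_\lambda$ has
positive coefficient on the right, so $l(\beta)\le l(\alpha)$. The
involution $\omega$ takes $r_\beta$ to the function of the transposed
ribbon, which has $n+1-l(\beta)$ rows. Applying it gives the opposite
inequality for every $\beta$. So all the lengths agree, and
\eqref{ribbon} yields
$\sum a_\beta\mult_\beta(\lambda)=\mult_\alpha(\lambda)$ for all
$\lambda$. The case $\lambda=n$ says $\sum a_\beta=1$, and Theorem
\ref{main} applies.
\end{proof}

\begin{corollary}
For $\alpha,\beta\vDash n$, we have $r_\alpha=r_\beta$ if and only if
$\mult_\alpha(\lambda)=\mult_\beta(\lambda)$ for all $\lambda$ with at
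most $\Omega(n)+2$ parts.
\end{corollary}

\begin{example}
The identity $r_{132}+r_{42}=r_{321}+r_{33}$, noted in \cite{BTW}, shows
that Corollary \ref{extreme} allows neither a negative coefficient on the
right nor a second term on the left.
\end{example}

\subsection{Splitting off a factor.}\label{setup}
Fix a $k$-mixture for $\alpha\vDash n$, where $n\ge2$ and
$k\ge\Omega(n)+2$. If $t=0$, every member equals $\alpha$ by Proposition
\ref{three}. Otherwise let $p\in[n-1]$ be least with $t(p)\ne0$. Replacing
some members by their reversals, we may assume they all agree with
$\alpha$ at $p$. This is harmless, since the reversal of a partial
reversal is a partial reversal. Let $V$ be as in Corollary \ref{shift},
so that $p\notin V$. We may assume $V\neq\emptyset$.

Let $G_0$ be the subgroup of $\Z_n$ generated by $V$. Given $G_j$, let
$G_{j+1}$ be generated by $G_j$ and those cosets $x+G_j\ne G_j$ on which
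$\eps$ is not constant. Thus
\begin{equation}\label{const}
\eps\text{ is constant on }x+G_j\text{ whenever }x\notin G_{j+1}.
\end{equation}
Write $G_j=d_j\Z_n$, where $d_j$ divides $n$. We need two lemmas, whose
proofs are postponed to Section \ref{technical}.

\begin{lemma}\label{euclid}
There is a nonzero odd function $\tau$ on $\Z_n$, invariant under
translation by $G_0$, such that $t(x)=\tau(x)$ for all $x\notin G_0$.
\end{lemma}

Let $G$ be the group of all periods of $\tau$. Since $\tau(0)=0$ and
$\tau\neq0$, the function $\tau$ vanishes on $G$, and $G\ne\Z_n$.

\begin{lemma}\label{closure}
Every $G_j$ is contained in $G$.
\end{lemma}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
We use induction on $n$, the case $n=1$ being trivial, and continue with
the notation above. The $G_j$ stabilize at a subgroup $m\Z_n$, and $m>1$
by Lemma \ref{closure}. By \eqref{const}, $\eps$ is constant on every
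other coset of $m\Z_n$, so $\alpha=\delta\circ\gamma$ with
$\gamma\vDash m$. As $V\subseteq m\Z_n$, each member has the form
$\beta=\delta_\beta\circ\gamma$. Now
$\mult_{\delta_\beta}(\lambda)=\mult_\beta(m\lambda)$, where $m\lambda$
is $\lambda$ with every part multiplied by $m$, and likewise for $\delta$
and $\alpha$. Hence the $\delta_\beta$ form a $k$-mixture for $\delta$.
By induction each $\delta_\beta$ is a partial reversal of $\delta$, so
each $\beta$ is a partial reversal of $\alpha$.
\end{proof}

\subsection{The number of components.}

\begin{proof}[Proof of the second assertion of Theorem \ref{main}]
Let $n=5^g$. Write $x\in[n-1]$ in base $5$ as $x=5^i(x_0+5x_1+\cdots)$
with $x_0\ne0$, and call $i$ the valuation of $x$. Define $\alpha$ and
$\beta$ by the following rules.
\begin{itemize}
\item If $i=g-1$, then $x\in S(\alpha)$ exactly when $x_0=1$, and
$x\in S(\beta)$ exactly when $x_0=4$.
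\item If $i=0$ and $x_0\in\{1,4\}$, then $x$ lies in both sets when
$x_0=1$ and in neither when $x_0=4$.
\item Any other $x$ lies in both sets when $x_1=2$, and otherwise in
neither.
\end{itemize}
The last rule is invariant under $x\mapsto n-x$. We have
$\beta\ne\alpha$, and $\beta\ne\alpha^*$ because they differ at $1$. For
$0\le i\le g-2$ we have $\eps(2\cdot5^i)\ne\eps(12\cdot5^i)$, so $\alpha$
has no factorization $\delta\circ\gamma$ with $\gamma\vDash5^{i+1}$. Thus
$\beta$ is not a partial reversal of $\alpha$.

We claim $W_\beta$ vanishes on every list of at most $g+1$ integers.
Since $W_\alpha$ does too, Lemma \ref{linear} and induction on
$l(\lambda)$ then give $\mult_\beta(\lambda)=\mult_\alpha(\lambda)$ for
$l(\lambda)\le g+1$, as required.

On multiples of $5$, $\beta$ agrees with $\alpha^*$. So the claim follows
from Lemma \ref{linear} when all entries are divisible by $5$. Otherwise
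at least two entries are prime to $5$. A nonzero term of \eqref{W} begins
with an entry of valuation $g-1$. An entry of valuation $i$, preceded
only by entries of valuation at least $i+2$, contributes a zero factor.
Hence all the valuations $g-1,\dots,1$ appear before the first entry
prime to $5$. This uses up the list: it consists of one entry of each of
these valuations, in decreasing order, followed by two entries $a,b$
prime to $5$. The two orders of $a$ and $b$ give terms differing only in
their last factors, whose sum is
\[
\eps(-b)-\eps(a)+\eps(-a)-\eps(b)=-2\bigl(t(a)+t(b)\bigr).
\]
This is $0$, since $5$ divides $a+b$, and $t$ is an odd function of $x_0$
on integers prime to $5$.
\end{proof}

\section{Technical Lemmas}\label{technical}

Throughout this section we keep the notation of Section \ref{setup}.

\subsection{Proof of Lemma \ref{euclid}.}
Let $q$ be the least element of $V$, so $p<q$. We prove the following by
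induction on $x$, for $q\le x<n$: \emph{if $r=\gcd(V\cap[x])$, there is a
nonzero odd function $\tau$ on $\Z_r$ with $t(a)=\tau(a)$ for all
$a\in[x]$ not divisible by $r$.} The lemma is the case $x=n-1$, where $r$
divides $q+(n-q)=n$ and so equals $d_0$.

Corollary \ref{shift} with $y=x$ and $z=-a$ shows that
\begin{equation}\label{reflect}
t(x-a)=-t(a)\qquad\text{if }x\in V,\ 0<a<x,\text{ and }a,\ x-a\notin V.
\end{equation}
For $x=q$, put $\tau(0)=0$ and $\tau(a)=t(a)$ for $0<a<q$. This is odd by
\eqref{reflect}, and $\tau(p)\neq0$.

Now let $x>q$, and let $r$ and $\tau$ be as given for $x-1$. If $r$
divides $x$, there is nothing to prove. If $r\nmid x$ and $x\notin V$,
then $x-q\notin V$, and Corollary \ref{shift} gives
$t(x)=t(x-q)=\tau(x)$. Finally suppose $r\nmid x$ and $x\in V$. Since
$x>r$, \eqref{reflect} gives $\tau(a-x)=\tau(a)$ for all $a\in\Z_r$ other
than $0$ and $x$. So $\tau$ is constant on the nonzero multiples of $x$
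in $\Z_r$, and being odd it vanishes on them. It is also constant on
every other coset of the subgroup generated by $x$. Thus $\tau$ descends
to $\Z_{\gcd(r,x)}$, which completes the induction. \qed

\subsection{Chains and their defects.}

\begin{definition}
A \emph{$j$-chain} is a list $y_0,\dots,y_j$ of positive integers, with
sum $Y$ and \emph{remainder} $R=n-Y$, such that
\begin{enumerate}
\item $y_0\in V$,
\item $y_i\in G_i\setminus G_{i-1}$ and $\eps(y_{i-1}+y_i)\ne\eps(y_i)$
for $1\le i\le j$,
\item $R>d_0$ if $j=0$, and $R>d_{j-1}$ if $j\ge1$.
\end{enumerate}
For $0<a<R$ with $a\notin G_j$, put $\Phi(a)=\eps(Y+a)-\eps(a)$. We call
$a$ a \emph{defect} of the chain if $\Phi(a)\neq0$.
\end{definition}

Note that $Y,R\in G_j$, that $R\ge2d_j$, and that
$\Phi(a)=\eps(y_j+a)-\eps(a)$ by \eqref{const}. If $G_j\subseteq G$, then
$t(Y+a)=t(a)=\tau(a)$, so $\Phi(a)=f(Y+a)-f(a)$. In that case
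\begin{equation}\label{Phi}
\Phi(R-a)=-\Phi(a),\qquad\text{and}\qquad
\Phi(a)=0\text{ if }\tau(a)\ne0 .
\end{equation}

\begin{lemma}\label{exist}
Suppose $G_j\subseteq G$. Then every coset $x+G_j\neq G_j$ on which
$\eps$ is not constant contains a defect of some $j$-chain.
\end{lemma}

\begin{proof}
Let $j=0$. Since $V=-V$ generates $G_0$, the coset is connected by the
pairs of integers $\{a,a+y\}$ with $y\in V$ and $0<a<a+y<n$. The value
$y=n-d_0$ is not needed, for if it lies in $V$ then so does $d_0$, and
the pairs with $y=d_0$ already connect the coset. Every other $y\in V$ is
a $0$-chain, and $\eps$ must change along one of the pairs.

Let $j\ge1$, and let $a$ be a defect of a $(j-1)$-chain with remainder
$R$. By \eqref{Phi}, $R-a$ is a defect too. The larger of the two is at
least $R/2\ge d_{j-1}$ and is not a multiple of $d_{j-1}$. Appending the
smaller one to the chain therefore gives a $j$-chain, whose last entry is
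$\pm a$ modulo $G_{j-1}$. By induction, the last entries of $j$-chains
generate $G_j/G_{j-1}$. On $x+G_j$ the function $\eps$ is invariant under
$G_{j-1}$ and not constant. So $\eps(y_j+a)\ne\eps(a)$ for some $j$-chain
and some $a\in x+G_j$, and we may take $0<a<d_{j-1}$.
\end{proof}

\begin{lemma}\label{relation}
Suppose $G_j\subseteq G$, and fix a $j$-chain. If $a,a'\notin G_j$ lie
strictly between $0$ and $R$, and $\zeta=\tau(a'-a)\ne0$, then
\[
\Phi(a)\bigl(\zeta-\tau(a')\bigr)=\Phi(a')\bigl(\zeta+\tau(a)\bigr).
\]
\end{lemma}

\begin{proof}
The inclusions $0\subset G_0\subset\dots\subset G_j\subset\Z_n$ are
strict, so $j+4\le\Omega(n)+2\le k$. Hence
$\E\,W_\beta(y_0,\dots,y_j,a,b,c)=0$ for any positive integers
$a,b,c\notin G_j$ with sum $R$. We evaluate this, recalling that every
member agrees with $\alpha$ outside $G_0$.

A nonzero term of \eqref{W} must begin with an element of $V$, and so
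with $y_0$. Suppose it begins with $y_0,\dots,y_i$, where $i<j$. Every
remaining entry other than $y_{i+1}$ lies outside $G_{i+1}$, and would
contribute a zero factor by \eqref{const}. So the term begins with
$y_0,\dots,y_j$. By \eqref{const} again, its first $j+1$ factors have
product
\[
\bigl(\eps_\beta(y_0)-\eps(y_0)\bigr)
\prod_{i=1}^j\bigl(\eps(y_{i-1}+y_i)-\eps(y_i)\bigr),
\]
whose mean is nonzero because $y_0\in V$. If the term ends with $a,b,c$
in this order, the other two factors are $\Phi(a)$ and
$\eps(-c)-\eps(b)$, independently of $\beta$. Summing over the six orders
gives
\[
\Phi(a)\bigl(\tau(b)+\tau(c)\bigr)+\Phi(b)\bigl(\tau(a)+\tau(c)\bigr)
+\Phi(c)\bigl(\tau(a)+\tau(b)\bigr)=0 .
\]
The assertion of the lemma is symmetric in $a$ and $a'$, so assume
$a<a'$. Take $b=a'-a$ and $c=R-a'$, and use \eqref{Phi}.
\end{proof}

\subsection{Proof of Lemma \ref{closure}.}
We know $G_0\subseteq G$. Assume $G_j\subseteq G$. By Lemma \ref{exist}
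it suffices to show that every defect $a$ of a $j$-chain lies in $G$.
Suppose $a\notin G$. By \eqref{Phi}, $\tau(a)=0$.

There is a $z$ with $\tau(z)\ne0$ and $\tau(z+a)\ne\tau(z)$. Otherwise
translation by $a$ would permute the support of $\tau$ and preserve its
values, making $a$ a period. Since $\tau(-a)=0$, we have
$z+a\notin G_j$. Choose $a'\in z+a+G_j$ with $0<a'<R$. Lemma
\ref{relation} gives $\Phi(a')\ne0$, so $\tau(a')=0$ and
$\Phi(a')=\Phi(a)$. Applying the same lemma to $b$ and $a'$, we find
\begin{equation}\label{stuck}
\eps(b+y_j)-\eps(b)=\Phi(a)\neq0\qquad
\text{for all }b\in a+G_j\text{ with }0<b<R.
\end{equation}
On the other hand,
\begin{equation}\label{total}
\sum_{b\in a+G_j}\bigl(\eps(b+y_j)-\eps(b)\bigr)=0 .
\end{equation}

If $j\ge1$, the summand depends only on $b$ modulo $d_{j-1}$, and
$R>d_{j-1}$. So \eqref{stuck} holds on the whole coset, contradicting
\eqref{total}.

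If $j=0$, then $y_0\ne R$ because $t(y_0)\ne0$. Suppose first that
$y_0<R$, and take $b\in a+G_0$ with $0<b<d_0$. Then $b+y_0<R$, so
\eqref{stuck} gives $|\eps(b+2y_0)-\eps(b)|=4$, which is absurd. If
instead $y_0>R$, then \eqref{stuck} and \eqref{total} give $b\in a+G_0$
with $R<b<n$ and $\eps(b-R)\ne\eps(b)$. Now $R$ is itself a $0$-chain,
smaller than its remainder $y_0$, and it has the defect $b-R\notin G$.
This is the case just excluded. \qed

\section{Equality of General Skew Schur Functions}\label{general}

Call a connected skew diagram $D$ \emph{rigid} if $D$ and $D^*$ are the
only connected diagrams $E$ with $s_E=s_D$. In this section we prove

\begin{theorem}\label{rigid}
A connected skew diagram with $n$ diagonals is rigid in each of the
following cases:
\begin{enumerate}
\item it has a unique longest arch, and the two margins of this arch are
distinct and coprime;
\item the arches with both margins at most $n/8$ have left margins whose
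greatest common divisor is $1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{almost}
The proportion of rigid diagrams among the connected skew diagrams with
$n$ diagonals tends to $1$ as $n\to\infty$.
\end{corollary}

\begin{example}
The diagonals of $55431/1$ have sizes $1,1,2,3,2,3,2,2,1$. The longest
arch has margins $2$ and $1$, so this diagram is rigid. Coprimality
cannot be dropped: $4321/2$ has a single arch, with margins $2$ and $4$,
and $s_{4321/2}=s_{4321/11}$.
\end{example}

\subsection{A projection attached to a diagram.}
For an interval $I$, let $M_I=(h_{b-a})_{a\in A\cap I,\,b\in B\cap I}$.
If $I=[i,j]$ and $\eta(i-1)=\eta(j)\le\eta(x)$ for all $x\in I$, then
$M_I$ is a Jacobi-Trudi matrix of a skew diagram (or is empty), and so is
nonsingular. In particular $s^\circ=\det M_{[1,n-1]}\ne0$, and
\[
s_D=\pm s^\circ h_n+(\text{a polynomial in }h_1,\dots,h_{n-1}).
\]
Thus $s_D$ determines $n$ and $\pm s^\circ$. Let
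$K=\Q(h_1,\dots,h_{n-1})$ and $\R=K[z]/(z^{n+1})$. Let $\theta\in K$ be
the value of $h_n$ at which $s_D$ vanishes, and put
\[
H=1+h_1z+\dots+h_{n-1}z^{n-1}+\theta z^n .
\]
For $C\subseteq[0,n]$, write $\langle C\rangle$ for the span of the $z^c$
with $c\in C$, and $\bar C$ for the complement of $C$. Since $s_D$
vanishes at $H$ and $s^\circ$ does not, there is a unique
$Q\in\langle A\rangle$ with constant term $1$ such that
$P=HQ\in\langle\bar B\rangle$. Put
\[
X=Q^{-1}\langle A\setminus\{0\}\rangle,\qquad
Y=P^{-1}\langle\bar B\setminus\{0\}\rangle .
\]
Nonsingularity of $M_{[1,n-1]}$ and a count of dimensions give
$z\R=X\oplus Y\oplus Kz^n$. Let $\rho=\rho_D$ be the projection onto $X$,
and let $\ell(x)z^n$ be the component of $x$ in $Kz^n$.

We regard $\rho$ as an operator on $z\R/Kz^n$, and write $\ord x$ for the
lowest power of $z$ occurring in $x$. On this space the form
$(x,y)=\ell(xy)$ is nondegenerate, since $(z^i,z^j)$ is $1$ for $i+j=n$
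and $0$ for $i+j>n$.

\begin{lemma}\label{invariants}
The operator $\rho_{D^*}$ is adjoint to $\rho_D$. If $E$ is connected and
$s_E=s_D$, then $E$ has the same functional $\ell$, the operators
$u=\rho_D-\rho_{E^*}$ and $v=\rho_D-\rho_E$ are skew-adjoint, and
\begin{equation}\label{cubic}
\ell(x\cdot ux\cdot vx)=0\qquad\text{for all }x.
\end{equation}
\end{lemma}

\begin{proof}
Mark the objects belonging to $D^*$ with a star. Then
$Q^*\in\langle n-B\rangle$, $P^*\in\langle n-\bar A\rangle$ and
$PQ^*=QP^*$. The functional $x\mapsto[z^n]PQ^*x$ vanishes on $X$ and $Y$
and is $1$ at $z^n$, so it is $\ell$. From this description,
$(X,Y^*)=(Y,X^*)=0$, which proves the first statement.

Let $\phi=\phi_1z+\dots+\phi_nz^n$, where $\phi_1,\dots,\phi_{n-1}$ are
indeterminates and $\phi_n$ is a power series in them without constant
term. The matrix $M_{[1,n-1]}$ remains invertible at $H(1+\phi)$. So
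$s_D$ vanishes at $H(1+\phi)$ exactly when
$H(1+\phi)Q(1+y)\in\langle\bar B\rangle$ for some $y$ in the span of $X$.
This says $\phi+y+\phi y$ is in the span of $Y$, that is,
$y=-\rho(\phi+\phi y)$ and $\ell(\phi+\phi y)=0$. Solving for $y$ by
iteration, the condition becomes
\[
\ell(\phi)-\ell(\phi\cdot\rho\phi)
+\ell\bigl(\phi\cdot\rho(\phi\cdot\rho\phi)\bigr)-\cdots=0 .
\]
The left side is $\phi_n$ plus a series in $\phi_1,\dots,\phi_{n-1}$
alone, and is therefore determined by $s_D$. Its terms of degrees $1$,
$2$ and $3$ show that $\ell(x)$, $(x,\rho_Dx)$ and
$\ell(x\cdot\rho_Dx\cdot\rho_{D^*}x)$ are unchanged when $D$ is replaced
by $E$. The second of these makes $u$ and $v$ skew-adjoint, whence
$\rho_{D^*}=\rho-u-v$. Substituting this, $\rho_E=\rho-v$ and
$\rho_{E^*}=\rho-u$ in the third gives \eqref{cubic}.
\end{proof}

Arches can be seen in the way $\rho$ lowers order.

\begin{lemma}\label{arches}
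\emph{(1)} If $\eta(j)=1$ and $\ord x>j$, then $\ord\rho x>j$.

\emph{(2)} If diagonals $j,\dots,j'-1$ form an arch, there is an $x$ with
$\ord x\ge j'$ and $\ord\rho x=j$.
\end{lemma}

\begin{proof}
For (1), write $\rho x=Q'/Q$ and $x-\rho x=P'/P$. Then $HQ'+P'=Px$ has
order greater than $j$. Since $M_{[1,j]}$ is nonsingular, so does $Q'$.

For (2), note that $j\in A\setminus B$ and that $M_{[j+1,j'-1]}$ is
nonsingular. So there is a $Q'\in\langle A\rangle$ of order $j$ with
$HQ'\equiv P'\pmod{z^{j'}}$ for some
$P'\in\langle\bar B\setminus\{0\}\rangle$. Take $x=Q'/Q-P'/P$.
\end{proof}

\subsection{Leading terms.}
The \emph{drop} of a nonzero operator $w$ is the least integer $b$ such
that $\ord wx\ge\ord x-b$ for all $x$. When $b\ge0$, the \emph{leading
sequence} of $w$ is
\[
c_w(i)=[z^i]\,wz^{i+b}=(wz^{i+b},z^{n-i}),\qquad 0<i<n-b,
\]
extended by $0$ to all integers. It is not identically zero. The adjoint
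of $w$ has the same drop, and has leading sequence $i\mapsto c_w(n-b-i)$.

For the rest of this section, suppose $E$ is connected, $s_E=s_D$ and
$E\notin\{D,D^*\}$. Then $v$ does not raise the order of every element.
For if it did, $\rho_Ex$ would have the order of $x$ for $x\in X$, and
$y-\rho_Ey$ the order of $y$ for $y\in Y$. The sets $A$ and $\bar B$
would then be contained in the corresponding sets for $E$, and
$|A|+|\bar B|=n+1$ would force $E=D$. The same applies to $u$. We may
therefore write the drops of $u$ and $v$ as $n-d$ and $n-e$, with
$d,e\le n$. By skew-adjointness,
\begin{equation}\label{anti}
c_u(d-i)=-c_u(i),\qquad c_v(e-i)=-c_v(i).
\end{equation}
Replacing $E$ by $E^*$ interchanges $u$ and $v$.

\begin{lemma}\label{triples}
If $x_1,x_2,x_3\in[n-1]$ have sum $d+e$, then
\begin{equation}\label{triple}
\sum_{i\ne j}c_u(x_i)c_v(x_j)=0 .
\end{equation}
Moreover $d+e\ge n+2$.
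\end{lemma}

\begin{proof}
Polarize \eqref{cubic} and evaluate it at $z^{n-x_1}$, $z^{n-x_2}$,
$z^{n-x_3}$. Each of the six products has order at least $n$, so we get
$\sum_{i\neq j}c_u(d-x_i)c_v(e-x_j)=0$. Now use \eqref{anti}.

Let $p$ and $q$ be the least elements of the supports of $c_u$ and $c_v$.
By \eqref{anti}, $x=d+e-p-q$ exceeds every element of both supports. If
$x<n$, then \eqref{triple} at $(p,q,x)$ reads
$c_u(p)c_v(q)+c_u(q)c_v(p)=0$. The first term is nonzero, and the second
is either zero or equal to the first. So $x\ge n$.
\end{proof}

\begin{lemma}\label{period}
Suppose $D$ has an arch with left margin $j$ and right margin $k$. Then
$c_v(i+j)=c_v(i)$ whenever $i\ge k$ and $i+j<e-k$. If the arch is outer,
the condition $i\ge k$ may be replaced by $i\ge1$.
\end{lemma}

\begin{proof}
Work modulo $z^n$. The coefficients of $z,\dots,z^{n-1}$ in $\log H$ are
independent generators of $K$. Let $\partial_1,\dots,\partial_{n-1}$ be
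the corresponding partial derivatives. Then
$\partial_i\log P-\partial_i\log Q=z^i$, and the two terms lie in $Y$ and
$X$ respectively. Hence $\partial_i\log Q=-\rho z^i$.

Define a bilinear map $\Gamma_D$ by
$\Gamma_D(z^i,z^{i'})=\partial_i\partial_{i'}\log Q
=\partial_i\partial_{i'}\log P$. Since
$\partial_i\partial_{i'}Q/Q\in X$ and $\partial_i\partial_{i'}P/P\in Y$,
we have $\Gamma_D(x,y)+\rho x\cdot\rho y\in X$ and
$\Gamma_D(x,y)+(x-\rho x)(y-\rho y)\in Y$. Applying $\rho$ to both gives
\[
\Gamma_D(x,y)=\rho(x\cdot\rho y+y\cdot\rho x-xy)-\rho x\cdot\rho y .
\]
Subtracting this from the same formula for $E$, with $\rho_E=\rho-v$, we
obtain
\begin{align*}
\rho x\cdot vy-v(y\cdot\rho x)
={}&(\Gamma_E-\Gamma_D)(x,y)-vx\cdot\rho_Ey\\
&+v(x\cdot\rho_Ey-y\cdot vx-xy)+\rho(x\cdot vy+y\cdot vx).
\end{align*}

Let $b=n-e$ be the drop of $v$. Take $y=z^{i+b}$, and use Lemma
\ref{arches} to choose $x$ with $\ord x\ge n-k$ and $\ord\rho x=j$. We
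claim every term on the right has order at least $e-k$. For the first
term, note that $\partial_m\log(Q_E/Q)=vz^m$ has order at least $m-b$,
and so do its derivatives. The second and third terms are immediate. In
the fourth, the argument of $\rho$ has order at least $n-k+i$. It is zero
if $i\ge k$, and if the arch is outer then Lemma \ref{arches}(1) applies
to it. So the coefficient of $z^{i+j}$ on the left vanishes. This
coefficient is a nonzero multiple of $c_v(i)-c_v(i+j)$.
\end{proof}

\subsection{Proof of rigidity.}
We use the theorem of Fine and Wilf \cite{FW}: a finite sequence with
periods $p$ and $q$ and length at least $p+q-\gcd(p,q)$ has period
$\gcd(p,q)$.

\begin{proof}[Proof of Theorem \ref{rigid}]
In each case we derive a contradiction by showing $c_v=0$.

(1) Let the longest arch have length $L$ and margins $j,k$. By Lemma
\ref{arches}(1), $\rho$ lowers the order of $z^m$ by at most $L$, with
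equality possible only for $m=j+L$. By both parts of that lemma, equality
does hold there. So $\rho_D$ has drop $L$ and leading sequence supported
at $j$ alone. For $\rho_{D^*}$ the support is $k$.

The matrix $M_{[1,n-1]}$ is block triangular, and $s^\circ$ is a product
with one factor for each outer arch. For an arch of length $m$ the factor
is the function of a connected diagram with $m$ diagonals, so it has
degree $1$ in $h_m$ and involves no later variable. Thus $s^\circ$
determines the greatest length of an arch and the number of arches of
that length. It follows that $\rho_E$ and $\rho_{E^*}$ also have drop $L$
and leading sequences supported at one point. Now
$\rho_D+\rho_{D^*}=\rho_E+\rho_{E^*}$ and $j\neq k$. After replacing $E$
by $E^*$ if necessary, $\rho_E$ has the same leading sequence as
$\rho_D$. Then $e>d=j+k$, and $c_u$ has support $\{j,k\}$.

For $k<y<e$, apply \eqref{triple} to $(j,\,y,\,e+k-y)$. No entry equals
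$k$, and each entry equal to $j$ contributes
$c_u(j)\bigl(c_v(y)+c_v(e+k-y)\bigr)$. By \eqref{anti},
$c_v(y)=c_v(y-k)$. So $c_v$ has period $k$ on $[e-1]$, and likewise
period $j$. As $e-1\ge j+k$, it is constant on $[e-1]$, and hence zero by
\eqref{anti}.

(2) By Lemma \ref{triples} we may assume $e\ge n/2+1$. Let
$g=\lfloor n/8\rfloor\ge1$. The interval $I=[g,e-g-1]$ has more than $2g$
elements. By Lemma \ref{period}, the left margin of every arch with both
margins at most $g$ is a period of $c_v$ on $I$. Repeated use of the
Fine-Wilf theorem shows that $c_v$ is constant on $I$, and
$c_v(g+1)=-c_v(e-g-1)$ shows that the constant is $0$.

Any of these arches lies in an outer arch, whose margins are again at
most $g$. If $j$ is the left margin of the latter, Lemma \ref{period}
gives $c_v(i)=c_v(i+j)$ for $1\le i<g$. So $c_v$ vanishes on
$[1,e-g-1]$, and then everywhere by \eqref{anti}.
\end{proof}

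\begin{proof}[Proof of Corollary \ref{almost}]
Record each of $0,\dots,n$ as an up step if it lies only in $A$, a down
step if it lies only in $B$, and one of two kinds of level step
otherwise. This identifies connected diagrams with two-colored Motzkin
paths of length $n+1$ that touch height $0$ only at their ends. Their
number is the Catalan number $C_n$. Also $\sum_M4^{-|M|}=4$, summed over
all two-colored Motzkin paths $M$, including the empty one.

Fix $k$. For a tuple of such paths $M_1,\dots,M_k,M'_1,\dots,M'_k$ of
total length $m$, consider the diagrams with path
\[
{\nearrow}\,M_1\,{\nearrow}\,M_2\cdots{\nearrow}\,M_k\;N\;
M'_k\,{\searrow}\cdots M'_2\,{\searrow}\,M'_1\,{\searrow},
\]
where $N$ is the path of any connected diagram. They form a proportion
$C_{n-2k-m}/C_n$ of the total, and this tends to $4^{-2k-m}$. Any finite
set of tuples gives disjoint families for large $n$, since the tuple can
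be read off from the arches containing the middle diagonal. The limits
sum to $1$ over all tuples, and to $(3/4)^k$ over those in which
$M_1,\dots,M_k$ are all nonempty. If some $M_i$ is empty and $n$ is
large, then among the arches with both margins at most $n/8$ there is one
with left margin $1$, or there are two with consecutive left margins. In
either case Theorem \ref{rigid}(2) applies. So the lower limit of the
proportion of rigid diagrams is at least $1-(3/4)^k$, for every $k$.
\end{proof}

\section{Facets of the $F$-positive Cone}\label{cone}

Let $\K_n$ be the cone of real symmetric functions of degree $n$ whose
coefficients in the fundamental quasisymmetric basis $\{F_\beta\}$ are
nonnegative. Write $v_\beta$ for the vector
$(\mult_\beta(\lambda))_{\lambda\vdash n}$. The following is
\cite[Conjecture 6.1]{BTW}, together with the statement about the ribbon
cone suggested at the end of that paper.

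\begin{theorem}
For every $\alpha\vDash n$, the vector $v_\alpha$ is a vertex of the
convex hull of the $v_\beta$, and $r_\alpha$ spans an extreme ray of the
cone generated by the $r_\beta$. The coefficient of $F_\alpha$ defines a
facet of $\K_n$, and this gives a bijection between the facets and the
classes of compositions of $n$ under partial reversal.
\end{theorem}

\begin{proof}
Partial reversals of $\alpha$ have the same $r$ and the same $v$ as
$\alpha$, so the first sentence follows from Theorem \ref{main} and
Corollary \ref{extreme}. The corollary also shows that different classes
span different rays. The coefficient of $F_\beta$ in $m_\lambda$ is
$(-1)^{l(\beta)-l(\lambda)}\mult_\beta(\lambda)$
\cite[Section 2.2]{BTW}. By \eqref{ribbon}, the coefficient of $F_\beta$
in any symmetric function is thus its Hall inner product with $r_\beta$.
So $\K_n$ is dual to the cone generated by the $r_\beta$. That cone is
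pointed, because the $r_\beta$ are Schur-positive, and therefore its
extreme rays correspond to the facets of $\K_n$.
\end{proof}

In particular, Rubey's enumeration of distinct ribbon Schur functions
\cite{Ru} also counts the facets of $\K_n$.

The main question left open is the necessity in
\cite[Conjecture 5.7]{MW} for arbitrary diagrams. Lemmas \ref{triples}
and \ref{period} hold for every equality of connected diagrams other than
rotation, and can be viewed as counterparts of Corollary \ref{shift}.
What is missing is a counterpart of Lemma \ref{closure}, which would pass
from periodicity of a leading sequence to periodicity of the diagram
itself.

\end{document}
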